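\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\cross}{\mathsf{Cross}}

\begin{document}

\title{Cube term blockers from prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 08B05; Secondary: 08A30, 08B20}
\keywords{cube term, cube term blocker, idempotent variety,
compatible cross, prime ideal}

\begin{abstract}
We give a short proof of the theorem of Kearnes and Szendrei that an
idempotent variety lacks a $d$-dimensional cube term exactly when its
$2$-generated free algebra has a compatible $d$-ary cross. We regard a
power of the free algebra as a monoid, and obtain the cross from the
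standard argument that a maximal ideal is prime. Their theorem on cube
term blockers then follows by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the relational description of the
idempotent varieties that have no cube term. Our aim is to show that
this description is an instance of the fact that maximal ideals are
prime.

The relations come first. If $U_0,\dots,U_{d-1}$ are nonempty proper
subsets of a set $A$, then
\[
\cross(U_0,\dots,U_{d-1})
=\{\wec a\in A^d : a_i\in U_i \text{ for some } i<d\}
\]
is called a \emph{$d$-ary cross}. It is a \emph{compatible} cross of an
algebra $\m A$ if it is a subuniverse of $\m A^d$. If
$\cross(U,\dots,U)$ is compatible in every arity $d\ge1$, then $(U,A)$
is a \emph{cube term blocker} for $\m A$. Here the case $d=1$ says that
$U$ is a nonempty proper subuniverse.

Next come the terms. Let $x$ and $y$ be variables. A
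\emph{$d$-cube term} for a variety $\mathcal V$ is a term $c$ such that
\begin{equation}\label{cube}
\mathcal V\models c(\wec z_0,\dots,\wec z_{n-1})=(y,\dots,y)
\end{equation}
for some tuples $\wec z_k\in\{x,y\}^d$, each having at least one entry
$x$. We read \eqref{cube} as $d$ identities, one for each coordinate.
Since an identity may be repeated, a $d$-cube term is also an $e$-cube
term when $e\ge d$. A \emph{cube term} is a $d$-cube term for some $d$.
An algebra or variety is \emph{idempotent} if each of its operations
$f$ has positive arity and satisfies $f(x,\dots,x)=x$.

Cube terms originate in \cite{BIMMVW}. Markovi\'c, Mar\'oti and
McKenzie \cite{MMM} proved that a finite idempotent algebra has no cube
term if and only if one of its subalgebras has a blocker. Kearnes and
Tschantz \cite[Lemma~2.8]{KT} characterized the idempotent varieties
with no $2$-cube term by means of binary crosses. Kearnes and Szendrei
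\cite[Theorems~2.4 and~3.3]{KS} extended both results: for an
idempotent variety $\mathcal V$ with free algebra
$\m F=\m F_{\mathcal V}(x,y)$,
\begin{itemize}
\item $\mathcal V$ has no $d$-cube term iff $\m F$ has a compatible
$d$-ary cross, and
\item $\mathcal V$ has no cube term iff $\m F$ has a cube term blocker
$(U,F)$.
\end{itemize}
Opr\v sal \cite{O} applies such characterizations to the lattice of
interpretability types. He reports that the existence of blockers was
also obtained by McKenzie and Moore, whose argument we have not seen.
Kazda and Zhuk \cite{KZ} prove a version of the first statement for
finite algebras. They start from an inclusion-minimal relation, whose
existence is guaranteed by finiteness.

The proof in \cite{KS} chooses $U_0,U_1,\dots$ in succession, each by
its own application of Zorn's Lemma. It then takes a minimal
counterexample to compatibility and improves it using endomorphisms of
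$\m F$ that fix $x$. These endomorphisms need not preserve the sets
already chosen, so they are applied in later coordinates only. A
blocker is extracted from the sequence by a further argument, which
uses absorption and Hall's Marriage Theorem.

We keep the free algebra and the endomorphisms of \cite{KS}, but we
require invariance under the endomorphisms from the outset. An
invariant relation is a right ideal of a monoid, and idempotence makes
it a left ideal as well. One application of Zorn's Lemma now gives a
prime ideal, and a prime ideal of a power of a monoid is a cross. No
recursive construction is needed, and all coordinates are treated
alike. The argument applies to any set of coordinates, and if there are
enough of them, then one of the sets $U_i$ must be repeated infinitely
often. That set gives a blocker.

Section~\ref{ideals} constructs the crosses and Section~\ref{blockers}
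obtains the blocker. No result from the literature is used beyond
Zorn's Lemma. Section~\ref{absorption}, on which the main proof does
not depend, recovers two further theorems of \cite{KS} without the
Marriage Theorem.

\section{Crosses and ideals}\label{ideals}

We dispose of the easy implication first.

\begin{lm}\label{easy}
If a member $\m A$ of a variety $\mathcal V$ has a compatible $d$-ary
cross, then $\mathcal V$ has no $d$-cube term.
\end{lm}

\begin{proof}
Let the cross be $\cross(U_0,\dots,U_{d-1})$, and pick $u_i\in U_i$ and
$v_i\in A-U_i$. If \eqref{cube} holds, substitute $u_i$ for $x$ and
$v_i$ for $y$ in its $i$-th coordinate. The arguments of $c$ become
members of the cross, while the value $(v_0,\dots,v_{d-1})$ is not a
member.
\end{proof}

For the rest of this section $\mathcal V$ is an idempotent variety,
$\m F=\m F_{\mathcal V}(x,y)$, and $I$ is a nonempty set. We view each
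$a\in F$ as a binary term $a(x,y)$, and define
\[
ab:=a(x,b)\qquad(a,b\in F).
\]
Thus $a\mapsto ab$ is the endomorphism of $\m F$ with $x\mapsto x$ and
$y\mapsto b$. We have $(ab)c=a(x,b(x,c))=a(bc)$ and $ya=a=ay$, so $F$
is a monoid with identity element $y$. Note also that $xb=x$.

The \emph{support} of a tuple $\wec p\in F^I$ is
$\{i\in I:p_i\ne y\}$. Let $M$ be the set of tuples of finite support,
so $M=F^I$ when $I$ is finite. Under coordinatewise multiplication $M$
is a monoid, whose identity element is the constant tuple $\wec y$. By
idempotence, $M$ is also the universe of a subalgebra
$\m M\le\m F^I$. We write $\langle S\rangle$ for the subuniverse of
$\m M$ generated by $S$, and put
\[
X=\{\wec p\in M: p_i=x\text{ for some }i\in I\}.
\]
Let $\wec p[i\mapsto a]$ be the result of changing the $i$-th entry of
$\wec p$ to $a$, and abbreviate $\wec y[i\mapsto a]$ to $\wec e_i(a)$.
Idempotence in the coordinates other than $i$ gives
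\begin{equation}\label{one}
a\bigl(\wec p[i\mapsto u],\,\wec p[i\mapsto v]\bigr)
=\wec p[i\mapsto a(u,v)]\qquad(a,u,v\in F).
\end{equation}

\begin{lm}\label{basics}\leavevmode
\begin{enumerate}
\item For each $\wec q\in M$, the map $\wec p\mapsto\wec p\wec q$ is an
endomorphism of\/ $\m M$.
\item If $R$ is a subuniverse of\/ $\m M$ containing $X$, then
$MR\subseteq R$.
\item If $\wec y\in\langle X\rangle$, then $\mathcal V$ has a $d$-cube
term for some finite $d\le|I|$.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) holds because the map is an endomorphism in each coordinate.

For (2), let $\wec r\in R$. By \eqref{one},
$\wec e_i(a)\,\wec r=a\bigl(\wec r[i\mapsto x],\wec r\bigr)\in R$.
This suffices, as the tuples $\wec e_i(a)$ generate the monoid $M$.

For (3), let $Z=X\cap\{x,y\}^I$. If $\wec p\in X$ has an entry
$p_i=a\notin\{x,y\}$, then
$\wec p=a(\wec p[i\mapsto x],\wec p[i\mapsto y])$ by \eqref{one}. Both
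arguments lie in $X$ and have fewer entries outside $\{x,y\}$, so
$X\subseteq\langle Z\rangle$ by induction. Hence
$\wec y=c(\wec z_0,\dots,\wec z_{n-1})$ for some term $c$ and some
$\wec z_k\in Z$. Choose for each $k$ a coordinate where $\wec z_k$ has
entry $x$. Restricting the equation to the chosen coordinates yields
\eqref{cube}.
\end{proof}

Call a family $(U_i)_{i\in I}$ of nonempty proper subsets of an algebra
a \emph{cross family} if $\cross(U_{i_0},\dots,U_{i_{d-1}})$ is
compatible whenever $d\ge1$ and $i_0,\dots,i_{d-1}\in I$ are distinct.
In particular, every $U_i$ is a subuniverse. As in \cite{KS}, a cross
family indexed by $\omega$ is a \emph{cross sequence}. It is
\emph{proper} if some element lies in all of the $U_i$ and some element
lies in none. We can now state the main theorem.

\begin{thm}[{\cite[Theorem~2.4]{KS}}]\label{main}
Let $\mathcal V$ be an idempotent variety and let
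$\m F=\m F_{\mathcal V}(x,y)$.
\begin{enumerate}
\item For each $d\ge1$, the variety $\mathcal V$ has no $d$-cube term
if and only if\/ $\m F$ has a compatible $d$-ary cross.
\item If $\mathcal V$ has no cube term, then $\m F$ has a proper cross
sequence. If\/ $\m F$ has any cross sequence, then $\mathcal V$ has no
cube term.
\end{enumerate}
\end{thm}

Both parts come from the next statement, which extends
\cite[Theorem~2.5]{KS} to index sets of arbitrary size.

\begin{thm}\label{family}
Let $I$ be a nonempty set, and let $\mathcal V$ be an idempotent
variety that has no $d$-cube term for any finite $d\le|I|$. Then
$\m F_{\mathcal V}(x,y)$ has a cross family $(U_i)_{i\in I}$ with
$x\in U_i$ and $y\notin U_i$ for all $i$.
\end{thm}

\begin{proof}
Call a set $S\subseteq M$ \emph{admissible} if
\[
X\subseteq S,\qquad SM\subseteq S,\qquad \wec y\notin\langle S\rangle .
\]
The set $X$ is admissible, by the law $xb=x$ and
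Lemma~\ref{basics}~(3). Since subuniverse generation is finitary, the
union of a nonempty chain of admissible sets is admissible. So there is
a maximal admissible set $R$. By Lemma~\ref{basics}~(1),
$\langle R\rangle$ is admissible too, hence $R$ is a subuniverse. By
Lemma~\ref{basics}~(2) it is a two-sided ideal: $MRM\subseteq R$.

\begin{clm}\label{prime}
The ideal $R$ is prime: if $\wec pM\wec q\subseteq R$, then
$\wec p\in R$ or $\wec q\in R$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{prime}]
Suppose that $\wec p\notin R$. The set $R\cup\wec pM$ properly contains
$R$ and is closed under right multiplication, so
$\wec y\in\langle R\cup\wec pM\rangle$ by maximality. Multiplying on
the right by $\wec q$, which is an endomorphism, we get
$\wec q\in\langle R\wec q\cup\wec pM\wec q\rangle\subseteq R$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Define $U_i=\{a\in F:\wec e_i(a)\in R\}$. Then $x\in U_i$ because
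$X\subseteq R$, and $y\notin U_i$ because $\wec y\notin R$.

\begin{clm}\label{iscross}
$R=\{\wec p\in M: p_i\in U_i\text{ for some }i\in I\}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{iscross}]
If $p_i\in U_i$, then
$\wec p=\wec e_i(p_i)\cdot\wec p[i\mapsto y]\in RM\subseteq R$.

For the other inclusion, let $\wec p\in R$ and use induction on the
size of its support. As $\wec p\ne\wec y$, there is an $i$ with
$p_i\ne y$. Put $\wec q=\wec p[i\mapsto y]$. For every $\wec m\in M$ we
have
\[
\wec e_i(p_i)\cdot\wec m\cdot\wec q
\;=\;\wec m[i\mapsto y]\cdot\wec p\cdot\wec e_i(m_i)\;\in\; R,
\]
since both products have $p_im_i$ in coordinate $i$ and $m_jp_j$ in
each coordinate $j\ne i$. By Claim~\ref{prime}, either
$\wec e_i(p_i)\in R$ or $\wec q\in R$. In the first case $p_i\in U_i$.
In the second, induction gives a $j$ with $q_j\in U_j$. Then
$q_j\neq y$, so $p_j=q_j\in U_j$.
\renewcommand{\qedsymbol}{$\diamond$}
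\end{proof}

Finally, let $i_0,\dots,i_{d-1}\in I$ be distinct. Map $F^d$ into $M$
by placing the entries of a tuple in these coordinates and $y$ in all
others. This map is a homomorphism, by idempotence. By
Claim~\ref{iscross}, and because no $U_i$ contains $y$, the inverse
image of the subuniverse $R$ is $\cross(U_{i_0},\dots,U_{i_{d-1}})$. So
this cross is compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{family} supplies the cross in (1) when $|I|=d$, and the
proper cross sequence in (2) when $I=\omega$. The reverse implications
follow from Lemma~\ref{easy}.
\end{proof}

\begin{remark}
The proof of Claim~\ref{prime} is the classical one from ring theory,
with subuniverse generation in place of addition. It goes back to
Krull, and for the noncommutative notion of primeness see \cite{McCoy}.
The use of idempotence in Lemma~\ref{basics}~(3) is standard, and
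occurs in \cite{KS}.
\end{remark}

\section{Obtaining a blocker}\label{blockers}

Since Theorem~\ref{family} puts no bound on the size of $I$, symmetric
crosses can be found by counting.

\begin{thm}[{\cite[Theorem~3.3]{KS}}]\label{blocker}
An idempotent variety $\mathcal V$ has no cube term if and only if\/
$\m F=\m F_{\mathcal V}(x,y)$ has a cube term blocker of the form
$(U,F)$.
\end{thm}

\begin{proof}
A blocker excludes all cube terms by Lemma~\ref{easy}. If $\mathcal V$
has no cube term, apply Theorem~\ref{family} to an uncountable set $I$
with $|I|>2^{|F|}$. Some subset $U\subseteq F$ equals $U_i$ for
infinitely many $i$, so $\cross(U,\dots,U)$ is compatible in every
arity.
\end{proof}

\section{Absorption without matchings}\label{absorption}

Two other theorems of \cite{KS} are proved there with the Marriage
Theorem. We follow the deductions of \cite{KS}, but replace that
theorem by a greedy choice. A similar count appears in \cite{KZ}.

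An operation $t$ is \emph{$U$-absorbing in its $k$-th variable} if
$a_k\in U$ implies $t(a_0,\dots,a_{n-1})\in U$. Such an operation
preserves $\cross(U,\dots,U)$ in every arity, since its value has an
entry from $U$ wherever its $k$-th argument does.

\begin{lm}\label{greedy}
Let $(U_i)_{i\in I}$ be a cross family of an algebra $\m A$. Every
$n$-ary operation $t$ of $\m A$ has a variable in which it is
$U_i$-absorbing for all but at most $n-1$ indices $i$.
\end{lm}

\begin{proof}
If not, each variable fails for at least $n$ indices. So we can choose
distinct $i_0,\dots,i_{n-1}$, one after another, such that $t$ is not
$U_{i_k}$-absorbing in its $k$-th variable. Take a tuple witnessing the
$k$-th failure as the $k$-th row of a square matrix. The diagonal
entries put every column in $\cross(U_{i_0},\dots,U_{i_{n-1}})$, but
applying $t$ to the rows gives a column outside this cross.
\end{proof}

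\begin{cor}[{\cite[Theorem~3.1]{KS}}]
An idempotent algebra $\m A$ has a proper cross sequence if and only if
it has a cube term blocker $(U,A)$.
\end{cor}

\begin{proof}
A blocker gives the proper cross sequence $(U,U,\dots)$. Given a proper
cross sequence $(U_i)_{i<\omega}$, let $U$ consist of the elements that
lie in all but finitely many $U_i$. This is a nonempty proper subset of
$A$, and each operation is $U$-absorbing in the variable provided by
Lemma~\ref{greedy}. So $(U,A)$ is a blocker.
\end{proof}

\begin{cor}[{\cite[Theorem~4.1]{KS}}]
Let $\mathcal V$ be an idempotent variety whose fundamental operations
have arities $n_1,\dots,n_k$, and let $d=1+\sum_{j=1}^k(n_j-1)$. If
$\mathcal V$ has a cube term, then it has a $d$-cube term.
\end{cor}

\begin{proof}
If $\mathcal V$ has no $d$-cube term, then Theorem~\ref{family} gives a
cross family $(U_i)_{i<d}$ of $\m F_{\mathcal V}(x,y)$. The exceptional
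indices from Lemma~\ref{greedy}, taken over all fundamental operations,
number at most $d-1$. For any remaining $i$, each fundamental operation
is $U_i$-absorbing in some variable. Thus $(U_i,F)$ is a blocker, and
$\mathcal V$ has no cube term by Lemma~\ref{easy}.
\end{proof}

\end{document}
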